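\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{counter}[thm]{Counterexample}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{nonexample}[thm]{Non-Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\reason}[1]{\;\;\{\;\text{#1}\;\}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Lin}{Lin}
\newcommand{\yes}{\ensuremath{\checkmark}}
\newcommand{\no}{\ensuremath{\times}}

\title{No-Go Theorems for Algebras of Subalgebras}
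\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The operations of an algebra extend to its non-empty subsets, and classical theorems say that only the linear equations and their consequences survive. For modes, the idempotent algebras whose operations commute, idempotence can be saved as well by keeping just the subalgebras. Adaricheva, Pilitowska and Stanovsk\'y conjectured that nothing else is gained: a variety should be closed under forming algebras of subalgebras exactly when it is defined by linear and idempotent equations.

We refute this conjecture, with a variety generated by a commutative groupoid of six elements. We then show that changing the operations cannot rescue it: there is a closed, finitely generated variety of modes that has no presentation by linear and idempotent equations in any signature. We also locate the boundary for two families of affine algebras. For instance, the algebras of subspaces of affine spaces over a commutative ring satisfy only the expected equations if and only if the ring is arithmetical. The proofs resemble the algebraic method of Zwart and Marsden for excluding distributive laws.
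\end{abstract}

\maketitle

\section{Introduction}

The simplest way to add non-determinism to an algebra is to apply its operations to sets of arguments:
\[
  f(A_1,\dots,A_n)=\{f(a_1,\dots,a_n)\mid a_i\in A_i\}.
\]
The effect on equations is well understood. An equation is \emph{linear} if no variable is repeated within either side. Following work of Gautam~\cite{Gautam}, Gr\"atzer and Lakser~\cite{GL} showed that the algebras of non-empty subsets of the members of a variety satisfy exactly the consequences of its linear equations. In particular, idempotence is usually lost. The same phenomenon lies behind Plotkin's proof that probability does not distribute over non-determinism~\cite{VW}, which Zwart and Marsden developed into a general theory of no-go theorems~\cite{ZM}.

There is a standard remedy, namely to keep only those subsets that are subalgebras. For probability this gives convex sets of distributions, which Goy and Petri\c{s}an~\cite{GP} derived from a weak distributive law in the sense of Garner~\cite{Garner}. In universal algebra the construction is much older. It applies to every \emph{mode}, that is, every idempotent algebra whose operations commute with each other, and it is central to the theory of Romanowska and Smith~\cite{RS85,RS02}.

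Which equations survive the remedy is a long-standing question, studied in~\cite{Pil,APS,PZ}. For a variety $\V$ of modes, write $\Sub(\V)$ for the variety generated by the algebras of subalgebras of its members. Write $\Lin(\V)$ for the variety defined by idempotence and the linear equations of $\V$. It is easy to see that
\[
  \V\subseteq\Sub(\V)\subseteq\Lin(\V).
\]
The expected analogue of the theorem of Gr\"atzer and Lakser is the equality $\Sub(\V)=\Lin(\V)$. Its main consequence was put forward as a conjecture.

\begin{conj}[Adaricheva, Pilitowska \& Stanovsk\'y~\cite{APS}]\label{conj}
Let $\V$ be an idempotent variety whose members have algebras of subalgebras, for example a variety of modes. Then $\Sub(\V)=\V$ if and only if $\V$ is defined by linear and idempotent equations.
\end{conj}

The strongest result we know of is due to Pilitowska and Zamojska-Dzienio~\cite{PZ}. They prove $\Sub(\V)=\Lin(\V)$ for varieties of modes whose algebras of \emph{subsets} generate a locally finite variety. On the categorical side, Goncharov \emph{et al.}~\cite{GHNSW} have recently determined which accessible functors distribute over the powerset monad. Their theorem does not address the shape of the defining equations. To our knowledge, both the conjecture and the expected equality have remained open for modes.

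In this paper we show that both are false. Our method resembles that of Zwart and Marsden~\cite{ZM}. Building on the composite theories of Pir\'og and Staton~\cite{PS}, they replace a distributive law by the statement that terms can be \emph{separated} into two layers. They then constrain the separated form, by substituting into it and bounding the variables that can occur. Our treatment of algebras of subalgebras also involves separated terms. We record the \emph{weight} with which a variable occurs, and our bounds are on ideals of weights rather than sets of variables.

\subsection{Contributions}
Our results are as follows.
\begin{itemize}
\item In Section~\ref{sec:counter} we refute Conjecture~\ref{conj}.
  \begin{itemize}
  \item Counterexample~\ref{counter} is generated by a six-element commutative groupoid.
  \item Theorems~\ref{thm:closure} and~\ref{thm:lin} generalize the two halves of its proof.
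  \item Theorem~\ref{thm:units} decides the conjecture for a family of varieties, one for each system of affine operations with invertible coefficients over a finite commutative ring.
  \end{itemize}
\item These counterexamples disappear when suitable derived operations are added to the signature. In Section~\ref{sec:signature} we give one that does not. Theorem~\ref{thm:signature} exhibits a variety with $\Sub(\W)=\W$ such that \emph{no} term equivalent variety is defined by linear and idempotent equations.
\item In Section~\ref{sec:case} we consider signatures that are as large as possible.
  \begin{itemize}
  \item Proposition~\ref{prop:saturated} proves the conjecture for modes when every term equals a linear one.
  \item Theorem~\ref{thm:arith} treats affine spaces over an arbitrary commutative ring. Here $\Sub(\Sub(\V))=\Lin(\V)$ always holds, whereas $\Sub(\V)=\Lin(\V)$ holds precisely for arithmetical rings.
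  \end{itemize}
\end{itemize}

\begin{rem}
Some authors also require the two sides of a linear equation to have the same variables. That convention leaves fewer linear equations, so our negative results hold under it too.
\end{rem}

\section{Preliminaries}

All operation symbols have finite positive arity. Rings and semirings are commutative with $1\neq0$, and the zero of a semiring is multiplicatively absorbing.

\subsection{Modes and Algebras of Subalgebras}

\begin{defi}[Mode]
An algebra is a \define{mode} if all its operations $f,g$ satisfy the \define{idempotent} equation $f(x,\dots,x)=x$ and the \define{entropic} equation
\[
  f\big(g(x_{11},\dots,x_{1m}),\dots,g(x_{n1},\dots,x_{nm})\big)
  =g\big(f(x_{11},\dots,x_{n1}),\dots,f(x_{1m},\dots,x_{nm})\big).
\]
\end{defi}

If $A_1,\dots,A_n$ are subalgebras of a mode $A$, then so is $f(A_1,\dots,A_n)$, by the entropic equations. The non-empty subalgebras of $A$ therefore form an algebra $\Sub(A)$.

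\begin{defi}
Let $\V$ be a variety of modes. The variety $\Sub(\V)$ is generated by all $\Sub(A)$ with $A\in\V$, and $\V$ is \define{closed} if $\Sub(\V)=\V$. A term is \define{linear} if no variable occurs in it twice, and an equation is linear if both its sides are. The variety $\Lin(\V)$ is defined by the idempotent equations and the linear equations true in $\V$.
\end{defi}

So $\V$ can be defined by linear and idempotent equations exactly when $\V=\Lin(\V)$.

\subsection{Separated Terms}

An occurrence of a variable $x$ in a term is called an \define{$x$-leaf}. For each variable $x$ we fix infinitely many new variables $x_1,x_2,\dots$, its \define{copies}. The \define{linearization} $t^*$ of $t$ has $x_j$ in place of the $j$-th $x$-leaf. By induction on $t$, its value in $\Sub(A)$ at subalgebras $A_x$ is
\begin{equation}\label{eq:value}
  \{\,t^*[a_{x,j}/x_j]\mid a_{x,j}\in A_x\,\}.
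\end{equation}
Hence $\Sub(A)$ satisfies the linear equations of $A$. It is also idempotent, and it contains $A$ as the algebra of singletons. This gives $\V\subseteq\Sub(\V)\subseteq\Lin(\V)$. It follows that these three varieties have the same linear equations, and all consist of modes.

\begin{defi}[Separation]
A term is \define{separated over $s$} if it has the form $s^*[u_{x,k}/x_k]$, where each term $u_{x,k}$ contains only copies of $x$. We write $t\sqsubseteq_\V s$ if $t^*$ is equal in $\V$ to a term separated over $s$.
\end{defi}

The next lemma does for us what composite theories do in~\cite{ZM}. A criterion of this kind appears in~\cite{APS}.

\begin{lem}\label{lem:sep}
An equation $t=s$ holds in $\Sub(\V)$ if and only if $t\sqsubseteq_\V s$ and $s\sqsubseteq_\V t$.
\end{lem}
\begin{proof}
Suppose $t=s$ holds in $\Sub(\V)$. Take the free $\V$-algebra on all copies, and let $A_x$ be generated by the copies of $x$. The element $t^*$ lies in the value of $t$, and therefore in the value of $s$. By~\eqref{eq:value} this says $t\sqsubseteq_\V s$. The other relation follows by symmetry.

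Conversely, suppose $t^*=s^*[u_{x,k}/x_k]$ in $\V$, and let $A_x$ be non-empty subalgebras of some $A\in\V$. An element of the value of $t$ is obtained by sending the copies of each $x$ into $A_x$. Copies that are absent from $t^*$ can be sent into $A_x$ arbitrarily. Each $u_{x,k}$ then evaluates in $A_x$, so the element lies in the value of $s$. The reverse inclusion follows from $s\sqsubseteq_\V t$.
\end{proof}

\subsection{Weights}

Representing entropic operations by linear forms over a commutative semiring is a standard device~\cite{JK,RS02}.

\begin{defi}[Weighting]
A \define{weighting} of a signature $\Omega$ in a semiring $K$ assigns to each $n$-ary symbol $f$ elements $a_{f,1},\dots,a_{f,n}\in K$ with sum $1$. It makes $K$ a mode, with $f(y_1,\dots,y_n)=\sum_i a_{f,i}y_i$. We write $\V(K)$ for the variety generated by this mode.

The \define{weight} of a leaf is the product of the $a_{f,i}$ along the path from the root to that leaf. The \define{coefficient} $c_x(t)$ is the sum of the weights of the $x$-leaves of $t$. We write $\Gamma$ for the multiplicative monoid generated by the $a_{f,i}$, which is the set of all possible leaf weights.
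\end{defi}

A term $t$ induces the function $\sum_x c_x(t)\,x$ on $K$. Therefore
\begin{equation}\label{eq:coeff}
  \V(K)\models t=s\quad\Leftrightarrow\quad c_x(t)=c_x(s)\text{ for every variable }x.
\end{equation}
In particular, any subsemiring that contains the weights generates the same variety.

\begin{exa}
Take the two-element Boolean semiring, with all weights $1$. Then $c_x(t)$ just records whether $x$ occurs in $t$, which is the information tracked in~\cite{ZM}.
\end{exa}

A linear equation only ever multiplies weights, and never adds them. This gives us a supply of algebras in $\Lin(\V(K))$.

\begin{lem}[Change of Weights]\label{lem:change}
Let $\Omega$ be weighted in $K$, and let $M$ be a semiring. Suppose that $\chi:\Gamma\cup\{0\}\to M$ preserves $0$, $1$ and products, and that $\sum_i\chi(a_{f,i})=1$ for every $f$. Then the mode $M$ with weights $\chi(a_{f,i})$ belongs to $\Lin(\V(K))$.
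\end{lem}
\begin{proof}
This mode is idempotent. If $t$ is linear then $c_x(t)\in\Gamma\cup\{0\}$, and the coefficient of $x$ computed in $M$ is $\chi(c_x(t))$. By~\eqref{eq:coeff}, $M$ satisfies every linear equation of $\V(K)$.
\end{proof}

\section{A Counterexample and Its Generalization}\label{sec:counter}

We start with a concrete case, in which all the main ideas are visible.

\begin{counter}[Midpoints modulo five]\label{counter}
Let $\W$ be generated by the groupoid $\Z/5\cup\{\infty\}$, where $x\cdot y=(x+y)/2$ on $\Z/5$ and $\infty$ is absorbing. Then $\W$ is a closed variety of modes, but it is not defined by linear and idempotent equations.
\end{counter}
\begin{proof}
The operation has weights $(3,3)$ in $\Z/5$, so a leaf at depth $d$ has weight $3^d$. An equation holds in $\W$ if and only if its sides have the same variables, with the same coefficients in $\Z/5$. In particular, $\W$ is a variety of modes. We proceed in three steps.
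\begin{itemize}
\item \emph{Every affine combination is a term.} Let $c_1+\dots+c_m=1$ in $\Z/5$. All leaves of the complete binary tree of depth $4N$ have weight $1$, and there are $16^N\equiv1$ of them. For $j\geq2$, give between one and five leaves to the $j$-th variable, their number being congruent to $c_j$. For large $N$ some leaves remain, and we give them to the first variable. The resulting term contains all $m$ variables, with coefficients $c_1,\dots,c_m$.

\item \emph{The variety is closed.} Let $t=s$ hold in $\W$, and fix a variable $x$ of this equation. Let its leaves have weights $r_1,\dots,r_m$ in $t$ and $q_1,\dots,q_n$ in $s$. These two lists have the same sum, and $q_1$ is invertible. By the first step there is a term $u_{x,1}$, containing exactly $x_1,\dots,x_m$, in which $x_j$ has coefficient $q_1^{-1}r_j$ for all $j\geq2$. Put $u_{x,k}=x_1$ for $k\geq2$.

In $s^*[u_{x,k}/x_k]$, the copy $x_j$ has coefficient $r_j$ for $j\geq2$. The copy $x_1$ has coefficient $\sum_kq_k-\sum_{j\geq2}r_j=r_1$. So this term equals $t^*$ in $\W$, and $t\sqsubseteq_\W s$. By symmetry and Lemma~\ref{lem:sep}, the equation holds in $\Sub(\W)$.

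\item \emph{The linear equations are too weak.} The element $3$ has order four in $\Z/5$. In a linear equation of $\W$, the depths of a variable on the two sides are therefore congruent modulo four. So the equation also holds for the midpoint operation on $\Z/3$, which has weights $(2,2)$. Hence $\Z/3\in\Lin(\W)$. Now consider
\[
  (x\cdot y)\cdot y=x\cdot(x\cdot(x\cdot y)).
\]
The coefficients of $y$ are $3/4$ and $1/8$, and they differ by $5/8$. So this equation holds in $\W$ and fails in $\Z/3$. We conclude that $\W\neq\Lin(\W)$.\qedhere
\end{itemize}
\end{proof}

The argument has two independent components:
\begin{enumerate}[label={[\arabic*]}]
\item Separation is possible because we can divide by the weight of a leaf.
\item Linear equations see the multiplication of weights, but very little of their addition.
\end{enumerate}
We generalize them in turn.

\subsection{Concerning Separation}

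Let $\Omega$ be weighted in a ring $R$. We consider the following properties:
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} Whenever $c_1+\dots+c_m=1$ in $R$, some term in $m$ variables has coefficients $c_1,\dots,c_m$.
\item\label{R2} The principal ideals $(\gamma)$ with $\gamma\in\Gamma$ are totally ordered by inclusion.
\item\label{R3} If $\gamma,\gamma'\in\Gamma$ and $\gamma'\in(\gamma)$, then $\gamma'=\gamma c$, where $c$ is zero or the product of a unit and an element of $\Gamma$.
\end{enumerate}

\begin{rem}[Interpretation of Axioms]
Property~\ref{R1} says that the operations generate all affine combinations. Property~\ref{R2} ensures that among the leaves of a variable there is one whose weight divides all the others. Property~\ref{R3} says that the quotients can be produced by terms without introducing leaves of larger weight. The last two are automatic if all weights are units.
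\end{rem}

Let $I_x(t)$ be the ideal generated by the weights of the $x$-leaves of $t$. Always $c_x(t)\in I_x(t)$. Define the semiring
\[
  \widehat R=\{(r,I)\mid I\text{ an ideal of }R,\ r\in I\},
\]
with componentwise sum and product, and give it the weights $(a_{f,i},(a_{f,i}))$. The coefficient of $x$ in $t$, computed in $\widehat R$, is $(c_x(t),I_x(t))$. We abbreviate $\V_R=\V(R)$ and $\W_R=\V(\widehat R)$.

The structure of algebras of affine subspaces was studied by Pilitowska, Romanowska and Smith~\cite{PRS}. We need the following description of their equations.

\begin{prop}\label{prop:affine}
If~\ref{R1} holds, then $\Sub(\V_R)=\W_R$.
\end{prop}
\begin{proof}
Consider an equation $t=s$. For a variable $x$, let $r_1,\dots,r_m$ and $q_1,\dots,q_n$ be the weights of its leaves in $t$ and $s$.

Suppose the equation holds in $\Sub(\V_R)$. It then holds in $\V_R$, so $c_x(t)=c_x(s)$. Lemma~\ref{lem:sep} gives $t^*=s^*[u_{x,k}/x_k]$ in $\V_R$. Comparing the coefficients of $x_j$, we find
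\[
  r_j=\sum_kq_k\,c_{x_j}(u_{x,k})\in I_x(s).
\]
So $I_x(t)\subseteq I_x(s)$, and by symmetry the ideals are equal.

Conversely, suppose the equation holds in $\W_R$. If $m=0$ or $n=0$, then all weights of $x$-leaves on both sides are zero, and we take $u_{x,k}=x_1$. Otherwise write $r_j=\sum_kq_kc_{kj}$ for $j\geq2$, and put $c_{k1}=1-\sum_{j\geq2}c_{kj}$. Then
\[
  \sum_kq_kc_{k1}=c_x(s)-\sum_{j\geq2}r_j=r_1.
\]
By~\ref{R1} there are terms $u_{x,k}$ in $x_1,\dots,x_m$ with coefficients $c_{k1},\dots,c_{km}$. They show that $t\sqsubseteq_{\V_R}s$. Symmetry and Lemma~\ref{lem:sep} complete the proof.
\end{proof}

To separate terms in $\W_R$ itself, we must match ideals as well as coefficients. The coefficient supplies a lower bound for the ideal, so the work lies in the upper bound.

\begin{thm}[Closure Theorem]\label{thm:closure}
If~\ref{R1},~\ref{R2} and~\ref{R3} hold, then $\W_R$ is closed.
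\end{thm}
\begin{proof}
We first observe that, for each $c$ as in~\ref{R3}, there is a term $b_c(y,z)$ with
\begin{equation}\label{eq:clean}
  c_z(b_c)=c\qquad\text{and}\qquad I_z(b_c)\subseteq(c).
\end{equation}
For $c=0$ take $y$. For $c=v\gamma$ with $v$ a unit, choose a term $g(y,z)$ whose only $z$-leaf has weight $\gamma$. Use~\ref{R1} to choose $e(y,z)$ with $c_z(e)=v$, and put $b_c=g(y,e(y,z))$. Property~\ref{R1} also provides a ternary term $p$ with coefficients $1,-1,1$.

Let $t=s$ hold in $\W_R$. By symmetry and Lemma~\ref{lem:sep}, it suffices to show that $t\sqsubseteq_{\W_R}s$. Fix $x$, with leaf weights $r_1,\dots,r_m$ in $t$ and $q_1,\dots,q_n$ in $s$. If $m=0$ or $n=0$, all these weights vanish, and we take $u_{x,k}=x_1$.

Otherwise, by~\ref{R2}, we may number the leaves so that
\[
  (r_1)=I_x(t)=I_x(s)=(q_1).
\]
For $j\geq2$ write $r_j=q_1c_j$, with $c_j$ as in~\ref{R3}. Define
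\[
  v_1=x_1,\qquad v_j=p\big(v_{j-1},\,x_1,\,b_{c_j}(x_1,x_j)\big)\quad(2\leq j\leq m).
\]
Put $u_{x,1}=v_m$, and $u_{x,k}=x_1$ for $k\geq2$. Let $w=s^*[u_{x,k}/x_k]$ be the resulting separated term.
\begin{itemize}
\item For $j\geq2$, all $x_j$-leaves of $w$ lie within the subterm $b_{c_j}(x_1,x_j)$ of $u_{x,1}$. By~\eqref{eq:clean}, $c_{x_j}(w)=q_1c_j=r_j$ and $I_{x_j}(w)\subseteq(q_1c_j)=(r_j)$.
\item For $j=1$, we have $c_{x_1}(w)=c_x(s)-\sum_{j\geq2}r_j=r_1$ and $I_{x_1}(w)\subseteq I_x(s)=(r_1)$.
\end{itemize}
Each of these ideals contains the corresponding coefficient, so the inclusions are equalities. Thus $x_j$ has coefficient $(r_j,(r_j))$ in both $w$ and $t^*$, and $t^*=w$ holds in $\W_R$.
\end{proof}

\subsection{Regarding Linear Equations}

We now determine $\Lin(\V(K))$ for any weighting in any semiring $K$. Let $N$ be the semiring of finite formal sums of symbols $[\gamma]$, for non-zero $\gamma\in\Gamma$. Its product is given by $[\gamma][\gamma']=[\gamma\gamma']$, where $[0]$ is read as the empty sum. Put
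\[
  e_f=\sum_i[a_{f,i}]\in N.
\]
For a term $t$, let $L_x(t)\in N$ be the formal sum of the weights of its $x$-leaves.

\begin{defi}[Splitting]
A \define{splitting} of $\mu\in N$ is obtained by finitely often replacing a summand $[\gamma]$ with $[\gamma]e_f$, for some $f$. We write $\mu\to\nu$ if $\nu$ is a splitting of $\mu$, and $\mu\approx\nu$ if $\mu$ and $\nu$ have a common splitting.
\end{defi}

Splitting describes what happens when the idempotent equation is used to replace a leaf $x$ by $f(x,\dots,x)$. The next lemma is a version of the confluence property of graph monoids~\cite{AMP}.

\begin{lem}\label{lem:confluence}
The relation $\approx$ is the semiring congruence on $N$ generated by the equations $e_f=1$.
\end{lem}
\begin{proof}
If $\mu\to\nu$, then $\mu+\rho\to\nu+\rho$ and $\mu\rho\to\nu\rho$. Also $\mu\to e\mu$ whenever $e$ is a product of elements $e_f$.

We claim that $\mu\to\nu$ implies $\nu\to e\mu$ for some such product $e$. For a single replacement using $f$, split the remaining summands of $\mu$ by $f$ too, and take $e=e_f$. For several replacements, let $\mu\to\mu'$ be the first. By induction $\nu\to e\mu'$, and $e\mu'\to ee_f\mu$. This proves the claim.

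Any two splittings of $\mu$ therefore have a common splitting of the form $ee'\mu$. So $\approx$ is transitive, and hence a congruence. It relates $e_f$ to $1$, and it is contained in every congruence that does so.
\end{proof}

We write $K^\circ=N/{\approx}$, and give this semiring the weights $[a_{f,i}]$. The following theorem is our counterpart of the essential uniqueness property used in~\cite{PS,ZM}.

\begin{thm}\label{thm:lin}
An equation $t=s$ holds in $\Lin(\V(K))$ if and only if $L_x(t)\approx L_x(s)$ for all $x$. That is, $\Lin(\V(K))=\V(K^\circ)$.
\end{thm}
\begin{proof}
Lemma~\ref{lem:change}, with $\chi(\gamma)=[\gamma]$, shows that $K^\circ\in\Lin(\V(K))$. This gives the forward implication.

Conversely, suppose $L_x(t)\approx L_x(s)$ for all $x$. Using idempotence, expand $t$ and $s$ to terms $t'$ and $s'$ with $L_x(t')=L_x(s')$ for all $x$. Pair each leaf of non-zero weight in $t'$ with a leaf of $s'$ that has the same variable and weight. Give each pair its own fresh variable, and give each leaf of weight zero its own fresh variable too. By~\eqref{eq:coeff}, the result is a linear equation of $\V(K)$, and $t'=s'$ is a substitution instance of it.
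\end{proof}

\begin{lem}\label{lem:realize}
If $\mu_1+\dots+\mu_n=1$ in $K^\circ$, then some term in $n$ variables has coefficients $\mu_1,\dots,\mu_n$ in $K^\circ$.
\end{lem}
\begin{proof}
Choose representatives in $N$, and a common splitting $\nu$ of $1$ and $\sum_i\mu_i$. Since $1\to\nu$, we have $\nu=L_x(t)$ for a term $t$ in the single variable $x$. Since $\sum_i\mu_i\to\nu$, we have $\nu=\sum_i\nu_i$ with $\mu_i\to\nu_i$. Label the leaves contributing to $\nu_i$ with the $i$-th variable, and label leaves of weight zero arbitrarily.
\end{proof}

\subsection{Invertible Weights: a No-Go Theorem}

When the weights are units of a finite ring, the conjecture comes down to a comparison of two rings.

\begin{thm}[No-Go Theorem: Too Few Linear Equations]\label{thm:units}
Let $\Omega$ contain a symbol of arity at least two. Let it be weighted in a finite ring $R$, by units that generate $R$ as a ring. Define a quotient of the group ring of $\Gamma$ by
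\[
  R^\ell=\Z[\Gamma]\big/\big(e_f-1\mid f\in\Omega\big).
\]
Then $\W_R$ is closed and is generated by a mode with $|R|+1$ elements. It is defined by linear and idempotent equations if and only if the evaluation map $R^\ell\to R$ is injective.
\end{thm}
\begin{proof}
The monoid $\Gamma$ is a group, as it is a finite monoid of units. No weight is zero, so a non-empty sum never splits to the empty sum. Hence $G=R^\circ\setminus\{0\}$ is closed under addition and multiplication.

We show that $G$ is a group under addition. Write $\mu\leq\nu$ if $\nu=\mu+\rho$ for some $\rho\in R^\circ$. Each $\gamma\in\Gamma$ is the weight of a leaf, so $[\gamma]\leq1$. Multiplying $[\gamma^{-1}]\leq1$ by $[\gamma]$ gives $1\leq[\gamma]$. A symbol of arity at least two now gives $1+1\leq1$, and so $\mu\leq1$ for all $\mu$. For $\mu,\nu\in G$ we obtain $\mu+\mu\leq1\leq\nu$. So $\mu+\xi=\nu$ has a solution $\xi\in G$, as required.

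The commutative semigroup $G$ is presented by the generators $[\gamma]$ and the relations $[\gamma]=[\gamma]e_f$. Being a group, it coincides with the Abelian group that has the same presentation. Therefore $G=R^\ell$, and $R^\circ$ is the ring $R^\ell$ with a new zero adjoined.

The evaluation map is surjective, since the weights generate $R$. So a tuple with sum $1$ in $R$ lifts to a tuple with sum $1$ in $R^\ell$, and Lemma~\ref{lem:realize} gives~\ref{R1}. Properties~\ref{R2} and~\ref{R3} hold because all weights are units. By Theorem~\ref{thm:closure}, $\W_R$ is closed. It is generated by the subsemiring of $\widehat R$ consisting of $(0,0)$ and the pairs $(r,R)$.

By Proposition~\ref{prop:affine}, $\W_R$ and $\V_R$ have the same linear equations, so $\Lin(\W_R)=\V(R^\circ)$ by Theorem~\ref{thm:lin}. We can now compare the two varieties:
\begin{itemize}
\item An equation holds in $\W_R$ iff its sides have the same variables and the same coefficients in $R$.
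\item It holds in $\Lin(\W_R)$ iff its sides have the same variables and the same coefficients in $R^\ell$.
\end{itemize}
If evaluation is injective, these conditions agree. Otherwise choose distinct $\mu,\mu'\in R^\ell$ with the same image in $R$. Lemma~\ref{lem:realize} provides terms containing both $x$ and $y$, with coefficients $(1-\mu,\mu)$ and $(1-\mu',\mu')$. They are equal in $\W_R$, but not in $\Lin(\W_R)$.
\end{proof}

\begin{exa}[Midpoints Again]
Let $m>1$ be odd, and consider the operation $(x+y)/2$ on $\Z/m$. If $2$ has multiplicative order $k$, then
\[
  R^\ell=\Z[g]/(g^k-1,\,2g-1)\cong\Z/(2^k-1).
\]
So $\W_R$ refutes Conjecture~\ref{conj} precisely when $m+1$ is not a power of two.
\end{exa}

Table~\ref{tab:examples} gives further instances with a single operation. The entry for the $5$-ary sum is a counterexample generated by a three-element mode.

\begin{table}[h]
\centering
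\caption{Some closed varieties $\W_R$, and whether they are defined by linear and idempotent equations.}\label{tab:examples}
\begin{tabular}{lllc}
\toprule
$R$ & weights & $R^\ell$ & $\W_R=\Lin(\W_R)$\\
\midrule
$\Z/3$ & $(2,2)$ & $\Z/3$ & \yes\\
$\Z/5$ & $(3,3)$ & $\Z/15$ & \no\\
$\Z/5$ & $(2,4)$ & $\Z/5$ & \yes\\
$\Z/7$ & $(3,5)$ & $\Z[g]/(g^2-g+1)$ & \no\\
$\Z/2$ & $(1,1,1)$ & $\Z/2$ & \yes\\
$\Z/2$ & $(1,1,1,1,1)$ & $\Z/4$ & \no\\
$\Z/m$, $m\geq3$ & $(1,-1,1)$ & $\Z$ & \no\\
\bottomrule
\end{tabular}
\end{table}

\section{A No-Go Theorem Beyond the Signature}\label{sec:signature}

The two rows for $\Z/5$ in Table~\ref{tab:examples} describe varieties with the same term operations, yet only one of them refutes the conjecture. This suggests a repair: perhaps every closed variety has a linear and idempotent presentation once its basic operations are chosen well.

Recall that two varieties are \define{term equivalent} if the operations of each can be defined by terms of the other, so that the two translations are mutually inverse on algebras. Equivalently, they present isomorphic monads. We now show that the repair fails.

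\begin{thm}[No-Go Theorem: Any Signature]\label{thm:signature}
Let $R=\Z/18$, and let $\Omega$ consist of the operations
\[
  p(x,y,z)=x-y+z\qquad\text{and}\qquad h(x,y)=-5x+6y.
\]
The variety $\W_R$ is closed, and is generated by a mode with $22$ elements. No variety term equivalent to $\W_R$ is defined by linear and idempotent equations.
\end{thm}

The idea is to place Counterexample~\ref{counter} out of reach of new operations. Leaves of weight $\pm6$ can only be split by units, and the units of $\Z/18$ cannot change their signed count modulo six. The variety itself only sees this count modulo three.

\begin{proof}
Put $\Delta=R^\times\cup\{0,6,-6\}$. Since $6\cdot6=0$ and $(6)=\{0,6,-6\}$, this is a multiplicative monoid, and it contains $\Gamma$. Properties~\ref{R2} and~\ref{R3} follow at once. Property~\ref{R1} holds because $p$ generates all affine combinations with integer coefficients. So $\W_R$ is closed, by Theorem~\ref{thm:closure}. It is generated by the subsemiring
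\[
  K=\{(r,I)\in\widehat R\mid I\in\{0,(6),R\}\},
\]
which has $1+3+18$ elements.

Suppose, for a contradiction, that $\W'$ is a term equivalent variety with signature $\Sigma$, and that $\W'=\Lin(\W')$. Each symbol of $\Sigma$ is defined by an $\Omega$-term, whose coefficients in $K$ sum to $1$. This gives a weighting of $\Sigma$ in $K$, for which $\W'=\V(K)$. By the \emph{$R$-weight} of a leaf of a $\Sigma$-term we mean the first component of its weight. Let $J_x(t)$ be the ideal generated by the $R$-weights of the $x$-leaves of a $\Sigma$-term $t$. We proceed in three steps.

\smallskip
\emph{Step 1: every weight of $\Sigma$ has the form $(r,(r))$ with $r\in\Delta$.}
Apply Lemma~\ref{lem:change} to the map $K\to\widehat R$ given by $(r,I)\mapsto(r,(r))$. The resulting mode lies in $\Lin(\W')=\W'$. So any two $\Sigma$-terms that are equal in $\W'$ have the same ideals $J_x$.

Let $f\in\Sigma$ have weight $(r,I)$ at an argument $x$. Let $t$ be the $\Omega$-term defining $f$, so that $I_x(t)=I$. Translate $t$ back into a $\Sigma$-term $t'$, one operation at a time. Then $t'$ equals $f$ in $\W'$, which gives the upper bound
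\[
  J_x(t')=(r).
\]
For a lower bound, apply the same translation to $t^*$. The translation preserves coefficients, so the weight of the $j$-th $x$-leaf of $t$ is the sum of the $R$-weights of the $x_j$-leaves in the translated term. These become $x$-leaves of $t'$ when the copies are identified. Hence
\[
  I\subseteq J_x(t').
\]
As $r\in I$, we obtain $I=(r)$. Finally $I\in\{0,(6),R\}$, so $r\in\Delta$.

It follows that all leaves of $\Sigma$-terms have $R$-weights in $\Delta$, and that the coefficient of $x$ in $K$ has second component $J_x$.

\smallskip
\emph{Step 2: a mode that counts modulo six.}
Let $M$ consist of a zero $\bot$, together with elements $n$ and $n\varepsilon$ for $n\in\Z/6$. The elements $n$ are added and multiplied as in $\Z/6$, and we set
\[
  n\varepsilon+n'\varepsilon=(n+n')\varepsilon,\qquad
  n+n'\varepsilon=n,\qquad
  n\cdot n'\varepsilon=(nn')\varepsilon,\qquad
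  n\varepsilon\cdot n'\varepsilon=\bot.
\]
So a sum retains only its terms of lowest order in $\varepsilon$. Checking the cases according to the orders of the arguments shows that $M$ is a semiring.

Define $\chi:\Delta\to M$ by
\[
  \chi(u)=u\bmod 6\quad(u\in R^\times),\qquad
  \chi(\pm6)=(\pm1)\varepsilon,\qquad \chi(0)=\bot.
\]
Every unit $u$ is congruent to $\pm1$ modulo six, and then $6u=\pm6$ in $R$, with the same sign. So $\chi$ preserves products. The non-units in $\Delta$ vanish modulo six, and their images are absorbed by the image of any unit. Therefore, if $a_1,\dots,a_k\in\Delta$ and at least one of them is a unit, then
\begin{equation}\label{eq:modsix}
  \chi(a_1)+\dots+\chi(a_k)=(a_1+\dots+a_k)\bmod 6.
\end{equation}
The $R$-weights of a symbol of $\Sigma$ sum to $1$, so they include a unit, and their images sum to $1$. By Step~1 and Lemma~\ref{lem:change}, the $\Sigma$-mode $M$ belongs to $\Lin(\W')=\W'$.

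\smallskip
\emph{Step 3: an equation that fails in $M$.}
Some $f\in\Sigma$ has an argument of $R$-weight $\pm6$. Otherwise every ideal $J_x$ would be $0$ or $R$, and $h$ would not be definable. Let $b(x,y)$ be $f$ with $y$ in that argument and $x$ in all others. Let $g(x,z)$ be a $\Sigma$-term translating $p(z,x,p(z,x,p(z,x,z)))$. In $K$, the coefficients of $x$ and $z$ in $g$ are $(-3,R)$ and $(4,R)$. Consider the equation
\[
  g(x,b(x,y))=b(x,y).
\]
Since $4\cdot6=6$ in $R$, the coefficients in $K$ on both sides are $(\pm6,(6))$ for $y$ and $(1\mp6,R)$ for $x$. So the equation holds in $\W'$.

Now compute in $M$. As $J_z(g)=R$, some $z$-leaf of $g$ has a unit as its $R$-weight. By~\eqref{eq:modsix}, the coefficient of $z$ in $g$ is $4$. The coefficients of $y$ on the two sides are thus $(\pm4)\varepsilon$ and $(\pm1)\varepsilon$, and these differ. So the equation fails in $M$, contradicting $M\in\W'$.
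\end{proof}

\section{Large Signatures: a Case Study}\label{sec:case}

We now go to the other extreme, and suppose that there are enough basic operations to write every term linearly. Here Conjecture~\ref{conj} and the equality $\Sub(\V)=\Lin(\V)$ behave differently.

\subsection{When the Conjecture Holds}

\begin{prop}\label{prop:saturated}
Let $\V$ be a closed variety of modes in which every term is equal to a linear term. Then $\V=\Lin(\V)$.
\end{prop}
\begin{proof}
Let $t$ be a term, equal in $\V$ to a linear term $s$. We show that $t=s$ holds in $\Lin(\V)$. This suffices, as it reduces every equation of $\V$ to a linear one.

As $\V$ is closed, Lemma~\ref{lem:sep} gives $t^*=s[u_x/x]$ in $\V$, where $u_x$ contains only copies of $x$. Replace each $u_x$ by an equal linear term. If this introduces extra variables, rename them to fresh copies of $x$. The equation $t^*=s[u_x/x]$ is now linear, so it holds in $\Lin(\V)$. Substitute $x$ for all of its copies. The left side becomes $t$, and by idempotence the right side reduces to $s$.
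\end{proof}

\begin{nonexample}[Convex Spaces]
Convex spaces form a closed variety, and every finite convex combination is given by a linear term in the binary operations. So Proposition~\ref{prop:saturated} applies, in agreement with their familiar presentation by linear and idempotent equations.
\end{nonexample}

\subsection{Affine Spaces with All Operations}

For a ring $R$, let $\Omega_R$ have one symbol for each finite tuple of elements of $R$ with sum $1$, weighted by that tuple. Then $\V_R$ is the variety of affine spaces over $R$. We have $\Gamma=R$, and splitting replaces $[r]$ with $\sum_i[ra_i]$ whenever $\sum_ia_i=1$.

Recall that $R$ is \define{arithmetical} if, for every maximal ideal $\m$, the ideals of the localization $R_\m$ are totally ordered. Fields, principal ideal rings and Dedekind domains are examples.

\begin{thm}[No-Go Theorem: Incomparable Ideals]\label{thm:arith}
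Let $R$ be any ring, and use the signature $\Omega_R$. Then:
\begin{enumerate}
\item $\Sub(\Sub(\V_R))=\Lin(\V_R)$.
\item $\Sub(\V_R)=\Lin(\V_R)$ if and only if $R$ is arithmetical.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition~\ref{prop:affine}, $\Sub(\V_R)=\W_R$. Given an equation $t=s$ and a variable $x$, we write
\[
  \mu=L_x(t)=\sum_j[r_j]\qquad\text{and}\qquad\nu=L_x(s)=\sum_k[q_k].
\]
By Theorem~\ref{thm:lin}, the equation holds in $\Lin(\V_R)$ if and only if $\mu\approx\nu$ for every $x$.

\smallskip
\emph{First claim.} We have $\Sub(\W_R)\subseteq\Lin(\W_R)=\Lin(\V_R)$. For the converse, let $t=s$ hold in $\Sub(\W_R)$, so that $t^*=s^*[u_{x,k}/x_k]$ in $\W_R$. If $s$ has no $x$-leaf then $\mu=\nu=0$. Otherwise let $j$ range over the copies of $x$ on either side, putting $r_j=0$ for those absent from $t^*$. Let $c_{kj}\in R$ be the coefficient of $x_j$ in $u_{x,k}$. Comparing the coefficients and ideals of $x_j$ gives
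\[
  \sum_kq_kc_{kj}=r_j\qquad\text{and}\qquad q_kc_{kj}\in(r_j).
\]
Write $q_kc_{kj}=r_jd_{kj}$. Then $1-\sum_kd_{kj}$ annihilates $r_j$. Adding it to $d_{1j}$, we may assume $\sum_kd_{kj}=1$. Since also $\sum_jc_{kj}=1$, the sum $\sum_{j,k}[q_kc_{kj}]$ is a common splitting of $\mu$ and $\nu$.

\smallskip
\emph{Second claim, sufficiency.} Let $R$ be arithmetical, and let $t=s$ hold in $\W_R$. The $r_j$ and the $q_k$ have the same sum $\sigma$ and generate the same ideal $I$. If $I=0$ then $\mu=\nu=0$, so assume $I\neq0$.

Let $r\in R$, $z=ra$ and $z'=ra'$. Splitting $[r]$ by $(1,a,a',-a-a')$ and by $(1,a+a',-a-a')$ gives
\begin{align}
  [r]+[z+z']
  &\approx[r]+[z]+[z']+[-z-z']+[z+z']\notag\\
  &\approx[r]+[z]+[z'].\label{eq:absorb}
\end{align}
In each localization $R_\m$, one of the $r_j$ generates $IR_\m$. As $I$ is finitely generated, some $a\notin\m$ then satisfies $aI\subseteq(r_j)$. So the ideals $\{a\mid aI\subseteq(r_j)\}$ together generate $R$. Choose $a_j$ with $\sum_ja_j=1$ and $a_jI\subseteq(r_j)$. For all $z,z'\in I$:
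\begin{align*}
  &\mu+[z]+[z']\\
  \approx\;&\reason{splitting $[z]$ and $[z']$ by the $a_j$}\\
  &\textstyle\sum_j\big([r_j]+[a_jz]+[a_jz']\big)\\
  \approx\;&\reason{Equation~\eqref{eq:absorb}, for each $j$}\\
  &\textstyle\sum_j\big([r_j]+[a_j(z+z')]\big)\\
  \approx\;&\reason{undoing a splitting}\\
  &\mu+[z+z'].
\end{align*}
The same holds with $\nu$ in place of $\mu$. Since $\sum_kq_k-\sigma=0=\sum_jr_j-\sigma$, repeated use of these two facts yields
\[
  \mu\approx\mu+\nu+[-\sigma]\approx\nu.
\]

\smallskip
\emph{Second claim, necessity.} Suppose $R$ is not arithmetical. Then there are a maximal ideal $\m$ and elements $r,q\in R$, neither of which divides the other in $R_\m$. Let $t$ and $s$ be the following applications of basic operations, with one argument for each summand:
\begin{align*}
  t&=ry+qy+x+(-r-q)x,\\
  s&=(r+q)y+qy+(-q)y+x+(-r-q)x.
\end{align*}
They have the same coefficients. In both, the ideal of $y$ is $(r,q)$ and that of $x$ is $R$. So $t=s$ holds in $\W_R$.

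For $\rho\in N$, let $U(\rho)\subseteq R_\m$ consist of zero and all multiples of the individual summands of $\rho$. Splitting does not change $U(\rho)$, because a tuple with sum $1$ in a local ring contains a unit. Clearly $r+q\in U(L_y(s))$. But $r+q\notin U(L_y(t))=rR_\m\cup qR_\m$, since otherwise one of $r,q$ would divide the other. Hence $L_y(t)\not\approx L_y(s)$, and $t=s$ fails in $\Lin(\V_R)$.
\end{proof}

\begin{exa}[Iterating the Construction]
The eight-element ring $R=(\Z/2)[a,b]/(a,b)^2$ is not arithmetical. Therefore
\[
  \Sub(\V_R)\subsetneq\Sub(\Sub(\V_R)).
\]
The same holds for $R=\Z[X]$. By contrast, the theorem of Gr\"atzer and Lakser implies that passing to algebras of subsets a second time never enlarges a variety.
\end{exa}

\section{Conclusion}

We have shown that linear and idempotent equations do not account for the behaviour of algebras of subalgebras:
\begin{itemize}
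\item Section~\ref{sec:counter} refuted the conjecture of Adaricheva, Pilitowska and Stanovsk\'y, already for commutative groupoids.
\item Section~\ref{sec:signature} showed that it remains false if the variety may be replaced by any term equivalent one.
\item Section~\ref{sec:case} showed that $\Sub(\V)=\Lin(\V)$ can fail even when every term operation is basic.
\end{itemize}
The counterexamples in Sections~\ref{sec:counter} and~\ref{sec:signature} are all finitely generated varieties. So the local finiteness hypothesis of Pilitowska and Zamojska-Dzienio~\cite{PZ}, which concerns algebras of subsets, cannot be weakened to local finiteness of the variety itself. We do not classify all closed varieties of modes. Our exact criteria concern the affine families above.

\subsection{Summary of Axioms and Theorems}
Table~\ref{tab:summary} collects the hypotheses and conclusions in abbreviated form.

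\begin{table}[h]
\centering
\caption{The main results.}\label{tab:summary}
\small
\begin{tabular}{lll}
\toprule
Result & Hypotheses & Conclusion\\
\midrule
Proposition~\ref{prop:affine} & \ref{R1} & $\Sub(\V_R)=\W_R$\\
Theorem~\ref{thm:closure} & \ref{R1}, \ref{R2}, \ref{R3} & $\W_R$ is closed\\
Theorem~\ref{thm:lin} & any weighting & $\Lin(\V(K))=\V(K^\circ)$\\
Theorem~\ref{thm:units} & $R$ finite, unit weights & $\W_R=\Lin(\W_R)$ iff $R^\ell\to R$ is injective\\
Theorem~\ref{thm:signature} & $R=\Z/18$, operations $p,h$ & no linear and idempotent presentation\\
Proposition~\ref{prop:saturated} & all terms equal linear terms & closed implies $\V=\Lin(\V)$\\
Theorem~\ref{thm:arith} & all affine operations & $\Sub(\V_R)=\Lin(\V_R)$ iff $R$ is arithmetical\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
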